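\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\vx}[4]{\begin{smallmatrix} &#2& \\ #1&+&#3 \\ &#4& \end{smallmatrix}}
\newcommand{\bv}{\mathfrak{e}}
\DeclareMathOperator{\hook}{hook}

\begin{document}

\title{Vicious and osculating walkers via a companion matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Korff's theorem expressing the number of vicious and osculating walker configurations on the cylinder through Gromov--Witten invariants of the Grassmannian. The relations of the quantum cohomology ring say that a companion matrix $P$ shifts the columns of the Giambelli determinants cyclically. Multiplying such a determinant by $\det(1+xP)$ and expanding gives exactly one term for each row configuration of the osculating walker model. We deduce the partition functions of both models, the functional relation between their transfer matrices and the idempotents of the Verlinde algebra. Neither the Yang--Baxter equation nor a Pieri rule, classical or quantum, is assumed.
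\end{abstract}

\maketitle

\noindent\textbf{2020 Mathematics Subject Classification.} 14N35, 05E05, 05A15, 82B23.\smallskip

\noindent\textbf{Keywords.} Quantum cohomology, non-intersecting paths, five-vertex models, companion matrix.

\section{Introduction}

Fix positive integers $n,k$ and put $N=n+k$. By a theorem of Siebert and Tian \cite{ST}, the Grassmannian of $n$-dimensional subspaces of $\mathbb{C}^N$ has the small quantum cohomology ring
\[
R_{n,k}=\mathbb{Z}[q][e_1,\ldots,e_n,h_1,\ldots,h_k]/\mathcal{I},
\]
whose relations are obtained by comparing powers of $x$ in
\begin{equation}\label{rel}
e(-x)h(x)=1+(-1)^nqx^N,\qquad e(x)=\sum_{i=0}^n e_ix^i,\quad h(x)=\sum_{j=0}^k h_jx^j .
\end{equation}
Here $e_0=h_0=1$, and $e_i,h_j$ are zero outside the indicated ranges. Write $(n,k)$ for the set of partitions with at most $n$ parts, each at most $k$, and $\lambda'$ for the conjugate of $\lambda$. The Schubert classes are given by Bertram's quantum Giambelli formula \cite{Bertram},
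\begin{equation}\label{giambelli}
\sigma_\lambda=\det(h_{\lambda_i-i+j})_{1\le i,j\le n}=\det(e_{\lambda'_i-i+j})_{1\le i,j\le k},\qquad\lambda\in(n,k),
\end{equation}
and form a $\mathbb{Z}[q]$-basis. As in \cite{Korff}, we take (\ref{rel}) and (\ref{giambelli}) as the definition of the ring and of its Schubert classes. Nothing else about quantum cohomology will be used.

\subsection{Quantum Kostka numbers and Gromov--Witten invariants}

For $\lambda,\mu\in(n,k)$ and a weight vector $\alpha\in\{0,\ldots,k\}^n$, the \emph{quantum Kostka numbers} \cite{BCF} and the three-point, genus zero \emph{Gromov--Witten invariants} are the integers in the expansions
\begin{equation}\label{KC}
h_{\alpha_1}\cdots h_{\alpha_n}\sigma_\mu=\sum_{d,\nu}q^dK_{\nu/d/\mu,\alpha}\,\sigma_\nu,
\qquad
\sigma_\lambda\sigma_\mu=\sum_{d,\nu}q^dC_{\lambda\mu}^{\nu,d}\,\sigma_\nu .
\end{equation}
The ring is graded by $\deg e_i=\deg h_i=i$ and $\deg q=N$. Hence these integers vanish unless $|\alpha|$, respectively $|\lambda|$, equals $|\nu|-|\mu|+dN$.

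\subsection{Lattice paths on the cylinder}

Korff \cite{Korff} connected (\ref{KC}) with two models of paths on a cylindrical square lattice of circumference $N$. They are versions of Fisher's vicious walkers \cite{Fisher} and Brak's osculating walkers \cite{Brak}, and we define them in Section \ref{sec:walkers}. A partition in $(n,k)$ records the positions of $n$ walkers. The transfer matrices $H(x)$ and $E(x)$ of the vicious and the osculating model enumerate the configurations of one lattice row, with a factor $x$ for each horizontal step and a factor $q$ for a step across the seam of the cylinder.

Our main aim is a new proof of the following result \cite[Theorem 1.2 and Section 5.2]{Korff}. We write $s_\lambda$ for the Schur polynomial, and $c(s)=j-i$ and $\hook(s)$ for the content and the hook length of a square $s=(i,j)$ of $\lambda$.

\begin{theorem}[sum rule]\label{thm:sum}
For all $\mu,\nu\in(n,k)$ we have
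\begin{equation}\label{Z}
\begin{split}
\bigl(H(x_1)\cdots H(x_n)\bigr)_{\nu,\mu}
&=\bigl(E(x_1)\cdots E(x_n)\bigr)_{\nu',\mu'}\\
&=\sum_{d,\alpha}q^dK_{\nu/d/\mu,\alpha}\,x^\alpha
=\sum_{d,\lambda}q^dC_{\lambda\mu}^{\nu,d}\,s_\lambda(x_1,\ldots,x_n),
\end{split}
\end{equation}
where $d\ge0$, $\alpha\in\{0,\ldots,k\}^n$ and $\lambda\in(n,k)$. In particular, on the cylinder with $n$ rows the number of vicious walker configurations from $\mu$ to $\nu$ with $d$ steps across the seam is
\begin{equation}\label{count}
\sum_{\alpha}K_{\nu/d/\mu,\alpha}=\sum_{\lambda}C_{\lambda\mu}^{\nu,d}\prod_{s\in\lambda}\frac{n+c(s)}{\hook(s)},
\end{equation}
and so is the number of such osculating walker configurations from $\mu'$ to $\nu'$. Summing over $d$ gives the total number of configurations.
\end{theorem}

\begin{remark}
In \cite[Theorem 1.2]{Korff} the sum of Kostka numbers is printed as a sum over partitions. Each partition has to be counted once for each of its distinct rearrangements $\alpha$, in agreement with the monomial expansion in \cite[Section 5.2]{Korff}. For instance, if $n=2$, $k=1$, $\mu=\emptyset$ and $\nu=(1)$, there are two configurations, of weights $(1,0)$ and $(0,1)$.
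\end{remark}

The proof also yields the other two theorems in the introduction of \cite{Korff}, namely Theorems 1.4 and 1.3 there. In both we identify the state of the walkers labelled by $\lambda\in(n,k)$ with $\sigma_\lambda$, so that the transfer matrices act on $R_{n,k}$.

\begin{theorem}[transfer matrices]\label{thm:transfer}
The operators $E(x)=\sum_iE_ix^i$ and $H(x)=\sum_jH_jx^j$ act on $R_{n,k}$ as multiplication by $e(x)$ and $h(x)$. Thus they have degrees $n$ and $k$, all their coefficients commute, and
\[
E(-x)H(x)=1+(-1)^nqx^N .
\]
The assignment $E_i\mapsto e_i$, $H_j\mapsto h_j$ is an isomorphism from the $\mathbb{Z}[q]$-algebra generated by these coefficients onto $R_{n,k}$.
\end{theorem}

The \emph{Verlinde algebra} is $\mathcal{F}=(R_{n,k}\otimes\mathbb{C})/(q-1)$. Let $\mathcal{Y}$ be the collection of $n$-element sets of solutions of $y^N=(-1)^{n-1}$. For $Y\in\mathcal{Y}$ put $Y^{-1}=\{y^{-1}:y\in Y\}$ and define the \emph{Bethe vector} and its norm by
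\[
\bv_Y=\sum_{\lambda\in(n,k)}s_\lambda(Y^{-1})\,\sigma_\lambda,\qquad
\|\bv_Y\|^2=\sum_{\lambda\in(n,k)}|s_\lambda(Y)|^2 .
\]

\begin{theorem}[idempotents]\label{thm:idem}
The vectors $\hat{\bv}_Y=\bv_Y/\|\bv_Y\|^2$ form a basis of $\mathcal{F}$, diagonalise both transfer matrices and satisfy $\hat{\bv}_Y\hat{\bv}_Z=\delta_{YZ}\hat{\bv}_Y$. The bilinear form $\eta(\sigma_\lambda,\sigma_\mu)=\delta_{\lambda,\mu^\vee}$, where $\mu^\vee=(k-\mu_n,\ldots,k-\mu_1)$, makes $\mathcal{F}$ a Frobenius algebra.
\end{theorem}

\subsection{Earlier proofs and the companion matrix}

The proofs in \cite{Korff} involve three Yang--Baxter equations, the affine nil Temperley--Lieb algebra, a bijection with toric tableaux, the eigenbasis of Korff and Stroppel \cite{KS} and the Bertram--Vafa--Intriligator formula. The Yang--Baxter approach has since been carried over to equivariant cohomology and to K-theory; see \cite{GK} and the recent work of Gorbounov, Korff and Mihalcea \cite{GKM}.

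A quicker way to Theorem \ref{thm:sum} is to convert walks into tableaux and quote the tableau formula for quantum Kostka numbers \cite{BCF} and Postnikov's expansion of toric Schur polynomials \cite{Postnikov}. This moves the work into the quantum Pieri rule, which is equivalent to the first assertion of Theorem \ref{thm:transfer}. That rule has been proved geometrically \cite{Bertram,Buch}, and from the classical Pieri rule by the rim hook algorithm \cite{BCF}.

Closest to our argument is the description of Schubert calculus by exterior powers, due to Gatto \cite{Gatto} and Laksov and Thorup \cite{LT}. It also appears in terms of free fermions \cite{KS} and as the quantum Satake correspondence \cite{GM,KP,KV}. The idea that $e(x)$ acts as the $n$th exterior power of $1+xP$, for a cyclic shift $P$ twisted by $(-1)^{n-1}q$, comes from this line of work. There one constructs operators on an auxiliary module and then identifies that module with the ring. For the identification Gatto compares with the quantum Pieri rule, Laksov and Thorup use a structure theorem for the exterior power as a module over symmetric polynomials, and Korff and Vasilev \cite{KV} use Mihalcea's characterisation of the equivariant ring by its Chevalley rule. The reading of Giambelli determinants as minors formed from solutions of a linear recurrence is also known; compare \cite{GS}.

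Our simplification is to dispense with the auxiliary module. We take for $P$ an $n\times n$ companion matrix with entries in $R_{n,k}$ and apply $1+xP$ to the columns of (\ref{giambelli}) itself. The identification of $E(x)$ is then the product rule for determinants, and no terms have to be cancelled against one another. The vicious model follows by the level-rank duality observed in \cite{Korff}. Only the proofs in this article are offered as new. We do not treat the further results of \cite{Korff} on the Yang--Baxter algebras themselves.

\subsection{Outline of the article}

Section \ref{sec:prelim} fixes notation. Section \ref{sec:walkers} defines the models and proves Theorem \ref{thm:transfer}. Theorem \ref{thm:sum} is deduced in Section \ref{sec:count} and, independently, Theorem \ref{thm:idem} in Section \ref{sec:idem}.

\section{Preliminaries}\label{sec:prelim}

We encode $\lambda\in(n,k)$ by the positions
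\[
1\le\ell_1(\lambda)<\cdots<\ell_n(\lambda)\le N,\qquad \ell_i(\lambda)=\lambda_{n+1-i}+i,
\]
or by the 01-word of length $N$ with its 1-letters in these positions. Every $n$-element subset of $\{1,\ldots,N\}$ occurs exactly once. The word lists the steps along the boundary of the Young diagram, with 1 for a vertical step. So reversing it gives the word of $\lambda^\vee$, and reversing it and exchanging $0$ with $1$ gives the word of $\lambda'\in(k,n)$.

Schur polynomials in $n$ variables are defined by
\begin{equation}\label{schur}
s_\lambda=a_\lambda/a_\emptyset,\qquad a_\lambda(x_1,\ldots,x_n)=\det\bigl(x_j^{\ell_i(\lambda)-1}\bigr)_{1\le i,j\le n},
\end{equation}
where $a_\emptyset=\prod_{i<j}(x_j-x_i)$. We quote two facts about them from \cite[Chapter I, Section 3]{Macdonald}. The first is the hook-content formula $s_\lambda(1,\ldots,1)=\prod_{s\in\lambda}(n+c(s))/\hook(s)$. The second is the pair of Jacobi--Trudi identities: both determinants in (\ref{giambelli}) equal the Schur function when $h_r$ and $e_r$ are the complete and elementary symmetric functions. This is also why the two determinants agree in $R_{n,k}$, since they involve only indices below $N$ and $e(-x)h(x)\equiv1$ modulo $x^N$.

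\section{Vicious and osculating walkers}\label{sec:walkers}

\subsection{Vertex and lattice configurations}

A lattice row consists of $N$ vertices on a circle, numbered $1,\ldots,N$ from west to east. Neighbouring vertices are joined by a horizontal edge, and the edge from $N$ to $1$ is said to cross the \emph{seam}. Each vertex also has an upper and a lower vertical edge. A configuration gives each edge the value $1$ (occupied) or $0$ (empty). Both models allow the four vertices
\[
\vx0000\qquad\quad\vx0101\qquad\quad\vx0110\qquad\quad\vx1001
\]
and each allows one more, namely
\[
\vx1010\quad\text{(vicious)},\qquad\qquad\vx1111\quad\text{(osculating)}.
\]
The occupied edges form paths running south and east. A row configuration with $r$ occupied horizontal edges has weight $qx^r$ if the edge across the seam is among them, and weight $x^r$ otherwise.

We define $H(x)_{\nu,\mu}$ and $E(x)_{\nu,\mu}$ as the total weights of the vicious and of the osculating row configurations with the word of $\mu$ on the upper edges and the word of $\nu$ on the lower edges. These are the matrices $A+qD$ and $A'+qD'$ of \cite{Korff}. Stacking rows corresponds to multiplying transfer matrices.

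\begin{lemma}[osculating rows]\label{lem:row}
Fix the set $L$ of occupied upper edges. The osculating row configurations correspond to the subsets $J\subseteq L$ for which $L\setminus J$ and $J+1$ are disjoint modulo $N$. The occupied lower edges are then $(L\setminus J)\cup(J+1)$, and the weight is $x^{|J|}$, multiplied by $q$ if $N\in J$.
\end{lemma}

In other words, each walker stays or moves one step east, and no two may arrive at the same place.

\begin{proof}
Let $a,b,c,d$ be the values west, north, east and south of a vertex. The five osculating vertices are the solutions of $a+b=c+d$ and $c\le b$. Let $J$ be the set of vertices with $c=1$. The inequality says that $J\subseteq L$. The equation, written as $d=(b-c)+a$, says that the lower word is the sum of the indicator functions of $L\setminus J$ and $J+1$. This is a 01-word precisely when the two sets are disjoint.
\end{proof}

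\begin{lemma}[level-rank duality]\label{lem:dual}
{\rm(i)} We have $H(x)_{\nu,\mu}=E(x)_{\nu',\mu'}$.

{\rm(ii)} Exchanging the letters $e$ and $h$ gives an isomorphism of $\mathbb{Z}[q]$-algebras $R_{k,n}\to R_{n,k}$ with $\sigma_{\lambda'}\mapsto\sigma_\lambda$.
\end{lemma}

\begin{proof}
(i) Reflect the row by $j\mapsto N+1-j$ and exchange $0$ with $1$ on the vertical edges. This swaps the first two common vertices, swaps the other two, and swaps the vicious with the osculating vertex. It preserves the weight and conjugates both partitions.

(ii) Replacing $x$ by $-x$ in (\ref{rel}) gives $h(-x)e(x)=1+(-1)^kqx^N$, so the relations correspond. The two determinants in (\ref{giambelli}) are exchanged.
\end{proof}

\subsection{Transfer matrices and the companion matrix}

The next proposition is the heart of the proof.

\begin{proposition}\label{prop:key}
For $\mu\in(n,k)$ the following identities hold in $R_{n,k}[x]$:
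\begin{equation}\label{key}
e(x)\,\sigma_\mu=\sum_{\nu}E(x)_{\nu,\mu}\,\sigma_\nu,\qquad
h(x)\,\sigma_\mu=\sum_{\nu}H(x)_{\nu,\mu}\,\sigma_\nu .
\end{equation}
\end{proposition}

\begin{proof}
For $1\le\ell\le N$ set
\[
u_\ell=\begin{pmatrix}h_{\ell-1}\\ h_{\ell-2}\\ \vdots\\ h_{\ell-n}\end{pmatrix},
\qquad
P=\begin{pmatrix}
e_1&-e_2&\cdots&(-1)^{n-1}e_n\\
1&0&\cdots&0\\
&\ddots&\ddots&\vdots\\
0&&1&0
\end{pmatrix}.
\]
The companion matrix $P$ has characteristic polynomial $\sum_i(-1)^ie_it^{n-i}$, that is, $\det(1+xP)=e(x)$. Transposing the first matrix in (\ref{giambelli}) and reversing the order of its rows and of its columns gives
\begin{equation}\label{minor}
\sigma_\lambda=\det\bigl(u_{\ell_1(\lambda)},\ldots,u_{\ell_n(\lambda)}\bigr).
\end{equation}
By the coefficient of $x^\ell$ in (\ref{rel}), the first entry of $Pu_\ell$ is $h_\ell$ if $\ell<N$ and $(-1)^{n-1}q$ if $\ell=N$. The other entries are $h_{\ell-1},\ldots,h_{\ell-n+1}$, and for $\ell=N$ these vanish because their indices exceed $k$. Thus
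\begin{equation}\label{shift}
Pu_\ell=u_{\ell+1}\quad(\ell<N),\qquad Pu_N=(-1)^{n-1}q\,u_1 .
\end{equation}

Let $L=\{\ell_1<\cdots<\ell_n\}$ be the set of positions of $\mu$. By the product rule for determinants,
\[
e(x)\,\sigma_\mu=\det\bigl(u_{\ell_1}+xPu_{\ell_1},\ \ldots,\ u_{\ell_n}+xPu_{\ell_n}\bigr).
\]
Expand by linearity in the columns. There is one term for each $J\subseteq L$, the set of positions at which the second summand is chosen. If $L\setminus J$ meets $J+1$ modulo $N$, then by (\ref{shift}) one column is a multiple of another and the term is zero.

Otherwise $(L\setminus J)\cup(J+1)$ is the set of positions of some $\nu\in(n,k)$. If $N\notin J$, the columns are in increasing order and the term is $x^{|J|}\sigma_\nu$. If $N\in J$, the last column is $(-1)^{n-1}qx\,u_1$. Moving it to the front removes the sign, and the term is $qx^{|J|}\sigma_\nu$. By Lemma \ref{lem:row} this is the first identity in (\ref{key}).

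By Lemma \ref{lem:dual}, the second identity is the image of the first one for $\sigma_{\mu'}\in R_{k,n}$.
\end{proof}

\begin{example}
Let $n=k=2$ and $\mu=(2,1)$, so that the walkers start at positions $2$ and $4$. Then
\[
e(x)\,\sigma_{(2,1)}=\det(u_2+xu_3,\ u_4-qxu_1)
=\sigma_{(2,1)}+x\,\sigma_{(2,2)}+qx\,\sigma_\emptyset+qx^2\sigma_{(1)} .
\]
The four terms correspond to moving neither walker, the first, the second, or both.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
The first assertion is (\ref{key}). The degrees are $n$ and $k$ because $e_n=\sigma_{(1^n)}$ and $h_k=\sigma_{(k)}$ are nonzero. The coefficients commute because $R_{n,k}$ is commutative, and the functional relation is (\ref{rel}). Finally, the homomorphism sending $f\in R_{n,k}$ to multiplication by $f$ is injective, as $f\cdot1=f$, and its image is generated by the $E_i$ and $H_j$.
\end{proof}

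\begin{remark}
The same proof applies after extending scalars to $\mathbb{C}[q,q^{-1}]$, as is done in \cite{Korff}. The excluded cases $n=0$ and $k=0$ have a single state and are immediate: $(E(x),H(x))=(e(x),h(x))$ equals $(1,1+qx^N)$ in the first case and $(1+qx^N,1)$ in the second.
\end{remark}

\section{Partition functions and the sum rule}\label{sec:count}

\begin{proof}[Proof of Theorem \ref{thm:sum}]
The first equality in (\ref{Z}) follows from Lemma \ref{lem:dual}(i). Applying (\ref{key}) $n$ times gives
\begin{equation}\label{iterate}
h(x_1)\cdots h(x_n)\,\sigma_\mu=\sum_\nu\bigl(H(x_1)\cdots H(x_n)\bigr)_{\nu,\mu}\,\sigma_\nu .
\end{equation}
The product on the left has the two expansions
\begin{equation}\label{cauchy}
h(x_1)\cdots h(x_n)=\sum_\alpha h_{\alpha_1}\cdots h_{\alpha_n}x^\alpha
=\sum_{\lambda\in(n,k)}\sigma_\lambda\,s_\lambda(x_1,\ldots,x_n).
\end{equation}
The first is obtained by multiplying out. The second is Cauchy's identity, and its usual proof applies. Indeed, $x_j^{i-1}h(x_j)=\sum_{\ell=1}^Nh_{\ell-i}\,x_j^{\ell-1}$ for $1\le i,j\le n$. Taking determinants and using the Cauchy--Binet formula and (\ref{minor}), we get $a_\emptyset\prod_jh(x_j)=\sum_\lambda\sigma_\lambda a_\lambda$. We may cancel $a_\emptyset$, since its factors $x_j-x_i$ are not zero divisors.

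Now insert (\ref{cauchy}) into (\ref{iterate}) and read off the coefficient of $\sigma_\nu$ from (\ref{KC}). This proves (\ref{Z}). To obtain (\ref{count}), take the coefficient of $q^d$, set all $x_i=1$ and use the hook-content formula.
\end{proof}

\begin{remark}
Tableaux were not needed, but the interpretation of $K_{\nu/d/\mu,\alpha}$ as a number of cylindric tableaux \cite{BCF,Postnikov} can be read off as well. Lift the $k$ osculating walkers in (\ref{Z}) from the circle to $\mathbb{Z}$. Their positions form an increasing sequence $(p_i)_{i\in\mathbb{Z}}$ with $p_{i+k}=p_i+N$. Such sequences correspond bijectively to cylindric loops, the row $k+1-i$ of the loop ending in column $p_i-i$. By Lemma \ref{lem:row}, the configurations of one lattice row are the ways of passing to a new loop by adding at most one box to each row. After transposition, the configurations from $\mu'$ to $\nu'$ with $d$ steps across the seam are therefore the chains of cylindric horizontal strips which fill $\nu/d/\mu$, that is, the cylindric tableaux of this shape. So the coefficient of $q^d$ in (\ref{Z}) is Postnikov's toric Schur polynomial.
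\end{remark}

\section{Bethe vectors and idempotents}\label{sec:idem}

We now set $q=1$ and evaluate at roots of unity. The characters and orthogonality relations below are known from work of Rietsch \cite{Rietsch}; see also \cite[Section 10]{KS}. We derive what we need.

\begin{proof}[Proof of Theorem \ref{thm:idem}]
The product of $1-xy$ over all $N$ solutions of $y^N=(-1)^{n-1}$ is $1+(-1)^nx^N$. Hence each $Y\in\mathcal{Y}$ defines an algebra homomorphism $\chi_Y:\mathcal{F}\to\mathbb{C}$ by
\[
e(x)\mapsto\prod_{y\in Y}(1+xy),\qquad
h(x)\mapsto\frac{1+(-1)^nx^N}{\prod_{y\in Y}(1-xy)},
\]
the last expression being a polynomial of degree $k$. For $r<N$ it sends $h_r$ to the $r$th complete symmetric polynomial in $Y$. So $\chi_Y(\sigma_\lambda)=s_\lambda(Y)$ by the Jacobi--Trudi identity.

For $Y=\{y_1,\ldots,y_n\}$ and $Z=\{z_1,\ldots,z_n\}$ in $\mathcal{Y}$, the Cauchy--Binet formula gives
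\[
a_\emptyset(Y)\,a_\emptyset(Z^{-1})\sum_{\lambda\in(n,k)}s_\lambda(Y)s_\lambda(Z^{-1})
=\det\Bigl(\sum_{\ell=1}^N(y_i/z_j)^{\ell-1}\Bigr)_{1\le i,j\le n}.
\]
If $y_i\notin Z$, then every $y_i/z_j$ is an $N$th root of unity other than $1$, and row $i$ of this matrix is zero. The Vandermonde factors are nonzero and $s_\lambda(Z^{-1})=\overline{s_\lambda(Z)}$. Therefore
\begin{equation}\label{orth}
\chi_Y(\bv_Z)=\sum_\lambda s_\lambda(Y)\overline{s_\lambda(Z)}=\delta_{YZ}\|\bv_Y\|^2,
\end{equation}
where $\|\bv_Y\|\ge1$ because $s_\emptyset=1$. Both $\mathcal{Y}$ and $(n,k)$ have $\binom Nn$ elements, so $M=(s_\lambda(Y)/\|\bv_Y\|)_{Y,\lambda}$ is a unitary matrix. It follows that $(\chi_Y)_Y:\mathcal{F}\to\mathbb{C}^{\mathcal{Y}}$ is an algebra isomorphism. By (\ref{orth}) it maps the $\hat{\bv}_Y$ to the coordinate idempotents. In particular $f\hat{\bv}_Y=\chi_Y(f)\hat{\bv}_Y$ for all $f\in\mathcal{F}$, and by Theorem \ref{thm:transfer} the $\hat{\bv}_Y$ are eigenvectors of $E(x)$ and $H(x)$.

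Finally, reversing the rows of the determinants in (\ref{schur}) shows that $s_{\mu^\vee}(Y^{-1})=(y_1\cdots y_n)^{-k}s_\mu(Y)$. As the columns of $M$ are orthonormal,
\[
\delta_{\lambda,\mu^\vee}=\sum_{Y}\frac{s_\lambda(Y)s_{\mu^\vee}(Y^{-1})}{\|\bv_Y\|^2}
=\sum_{Y}\frac{\chi_Y(\sigma_\lambda\sigma_\mu)}{(y_1\cdots y_n)^k\,\|\bv_Y\|^2}.
\]
Thus the non-degenerate form $\eta(f,g)$ depends only on the product $fg$, which is the Frobenius property.
\end{proof}

\begin{remark}
The proofs of (\ref{key}) and of the unitarity of $M$ did not use that the $\sigma_\lambda$ form a basis of $R_{n,k}$, and they imply it. By (\ref{key}) the $\mathbb{Z}[q]$-span of the $\sigma_\lambda$ is an ideal containing $\sigma_\emptyset=1$. A homogeneous linear relation has the form $\sum_\lambda c_\lambda q^{d_\lambda}\sigma_\lambda=0$ with $c_\lambda\in\mathbb{Z}$. Setting $q=1$ and applying all $\chi_Y$ gives $Mc=0$, and so $c=0$. Geometry is therefore needed only to interpret the $C_{\lambda\mu}^{\nu,d}$ as numbers of curves.
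\end{remark}

\end{document}
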